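\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CE}{\mathcal{CE}}
\newcommand{\NR}{\mathcal{NR}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title[A short proof of critical recurrence]{A short proof of critical recurrence in the real quadratic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\delta_n)$ be a nonincreasing sequence with divergent sum. We prove that the critical orbit of $F(x;a) = 1-ax^2$ satisfies $\vert F^n(0;a)\vert < \delta_n$ infinitely often, for almost every Collet--Eckmann parameter $a$. This contains a theorem of Bylund and settles the case $\delta_n = 1/(n\log n)$, which was left open there. The proof replaces inductive parameter exclusion with the Hardy--Littlewood maximal inequality.
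\end{abstract}

\maketitle

\section{Introduction}

\subsection{Regular and nonregular parameters}
Consider the maps $F(x;a) = 1-ax^2$ of the interval $[-1,1]$, where $a \in [1,2]$. A parameter is \emph{regular} if the map has an attracting cycle, and we write $\NR$ for the set of all other parameters. The regular parameters are dense, by the work of Graczyk and \'Swi\k{a}tek \cite{GSw} and of Lyubich \cite{Lyu}. Nevertheless $\NR$ has positive Lebesgue measure, as Jakobson \cite{Jak} discovered.

The nonregular parameters of interest here are those satisfying the \emph{Collet--Eckmann condition}
\[
\liminf_{n\to\infty} \frac{1}{n}\log \vert \partial_x F^n(1;a)\vert > 0.
\]
They form a set $\CE$, which has positive measure by Benedicks and Carleson \cite{BC1,BC2}, and full measure in $\NR$ by Avila and Moreira \cite{AM}.

\subsection{Recurrence and Theorem A}
We ask how closely the critical orbit of a typical nonregular map comes back to $0$. The exceptional parameters are collected in the following set, whose notation is taken from \cite{Byl}.

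\begin{Def}[Recurrence Set]
For a sequence $(\delta_n)$ of positive numbers, $\Lambda(\delta_n)$ is the set of $a \in \NR$ such that $\vert F^n(0;a)\vert \geq \delta_n$ for all sufficiently large $n$.
\end{Def}

Avila and Moreira \cite{AM} showed that $\Lambda(n^{-\theta})$ is a null set for $\theta < 1$, and has full measure in $\NR$ for $\theta > 1$. Gao and Shen \cite{GS} gave another proof of the second statement. The borderline exponent was reached by Bylund \cite[Theorem~A]{Byl}, who proved that $\Lambda(\delta_n) \cap \CE$ is null whenever $(\delta_n)$ is nonincreasing, is eventually bounded below by a negative power of $n$, and satisfies
\begin{equation}\label{bylund}
\sum \frac{\delta_n}{\log n}\,\tau^{(\log^* n)^3} = \infty.
\end{equation}
Here $\tau \in (0,1)$ is a certain constant and $\log^*$ is the iterated logarithm. The proof is a Benedicks--Carleson induction, with bound and free periods, four kinds of returns, and a distortion estimate that deteriorates with time. We give a short proof of a stronger statement.

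\begin{Thx}\label{thmA}
If $(\delta_n)$ is a nonincreasing sequence of positive numbers and
\[
\sum \delta_n = \infty,
\]
then $\Leb(\Lambda(\delta_n) \cap \CE) = 0$.
\end{Thx}

For $n \geq 3$ the $n$th term of (\ref{bylund}) is at most $\delta_n$. So Theorem~\ref{thmA} implies Bylund's theorem, with any $\tau \in (0,1)$ and without the polynomial lower bound. Since $\NR \smallsetminus \CE$ is null \cite{AM}, we also obtain the following, which answers a question raised in the introduction of \cite{Byl}.

\begin{Cor}
For $(\delta_n)$ as in Theorem~\ref{thmA}, $\Leb \Lambda(\delta_n) = 0$. In particular, $\Leb \Lambda(1/(n\log n)) = 0$.
\end{Cor}

\begin{Rem}
The proof of Theorem~\ref{thmA} quotes two dynamical facts, both stated in Section~\ref{prelim}. One is the transversality theorem, on which \cite{Byl} also relies. The other is the classical density of the preimages of the critical point. No result of \cite{AM}, \cite{Byl} or \cite{GS} is used in it. We do not treat sequences with convergent sum.
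\end{Rem}

\section{Reduction and outline of proof}

\subsection{Some definitions and Theorem B}
In the coordinate $y = ax$ the map becomes $f_a(y) = a - y^2$, with invariant interval $[-a,a]$. For $n \geq 1$ put
\[
\xi_n(a) = f_a^n(0), \qquad G_n(a) = (f_a^{n-1})'(a) = \prod_{j=1}^{n-1}\bigl(-2\xi_j(a)\bigr).
\]
Then $\xi_n(a) = aF^n(0;a)$ and $G_n(a) = \partial_x F^{n-1}(1;a)$. In particular $\vert F^n(0;a)\vert \leq \vert \xi_n(a)\vert \leq 2$ for $a \in [1,2]$.

From now on $(\delta_n)$ is a fixed nonincreasing sequence of positive numbers. We sort the parameters by the first time at which their critical orbit comes too close to $0$.

\begin{Def}[Holes]
Let $N, M \geq 1$ be integers. For $b \in [1,2]$ let
\[
t(b) = \inf\{ j \geq N : \vert \xi_j(b)\vert < \delta_j/2 \},
\]
with $\inf \emptyset = \infty$. For $n \geq N$, the $n$th \emph{hole} is the Borel set
\[
H_n = \{ b \in [1,2] : n \leq t(b) \leq n+M \},
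\]
and its normalised maximal function is
\[
h_n(a) = \frac{1}{\delta_{n+M}} \sup_{r > 0} \frac{\Leb(H_n \cap [a-r,a+r])}{2r} \qquad (a \in \mathbb{R}).
\]
\end{Def}

The dependence on $N$ and $M$ is left out of the notation. Each $h_n$ is bounded and lower semicontinuous. No parameter lies in more than $M+1$ holes, so
\begin{equation}\label{overlap}
\sum_{n \geq N} \Leb H_n \leq M+1.
\end{equation}

All the dynamics goes into the next statement, which concerns a single parameter. We write $\log^+ x = \log\max(x,1)$.

\begin{Thx}\label{thmB}
Let $a \in (1,2) \cap \CE$ and $N \geq 1$, and suppose that $\vert \xi_n(a)\vert \geq \delta_n$ for all $n \geq N$. Then there are integers $M, q \geq 1$ such that
\begin{equation}\label{mean}
\liminf_{n \to \infty} \frac{1}{n}\sum_{j=N}^{n} \log^+\bigl(q h_j(a)\bigr) > 0.
\end{equation}
\end{Thx}

\subsection{Proof of Theorem A}
Every $a \in \Lambda(\delta_n) \cap \CE \cap (1,2)$ satisfies the hypothesis of Theorem~\ref{thmB} for some $N$. There are countably many triples $(N,M,q)$, so it suffices to fix one of them and show that (\ref{mean}) holds only on a null set. Write $v_j(a) = \log^+(q h_j(a))$.

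The Hardy--Littlewood maximal inequality \cite[Theorem~7.4]{Rud}, applied to the indicator function of $H_j$, says that
\[
\Leb\{ h_j > \lambda \} \leq \frac{3\Leb H_j}{\lambda\,\delta_{j+M}} \qquad (\lambda > 0).
\]
Hence
\[
\int_{\mathbb{R}} v_j(a)\,da = \int_0^\infty \Leb\{ h_j > e^s/q \}\,ds \leq \frac{3q\Leb H_j}{\delta_{j+M}}.
\]
By (\ref{overlap}), the integral of $\sum_j \delta_{j+M} v_j$ is at most $3q(M+1)$, and so
\begin{equation}\label{finite}
\sum_{j \geq N} \delta_{j+M}\, v_j(a) < \infty \quad \text{for almost every } a.
\end{equation}

Now let $a$ satisfy (\ref{mean}). There are $c, B > 0$ such that the sums $W_n = \sum_{j=N}^n (v_j(a) - c)$ are all at least $-B$. Since $(\delta_n)$ is nonincreasing, summation by parts gives
\begin{align*}
\sum_{j=N}^n \delta_{j+M}\bigl(v_j(a) - c\bigr) &= \delta_{n+M}W_n + \sum_{j=N}^{n-1}(\delta_{j+M} - \delta_{j+M+1})W_j \\
&\geq -B\delta_{N+M}.
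\end{align*}
As $\sum \delta_j = \infty$, the series in (\ref{finite}) diverges at $a$. Thus (\ref{mean}) holds only on a null set. \qed

\subsection{Outline of proof of Theorem B}
The functions $\xi_1,\dots,\xi_n$ have bounded distortion on an interval around $a$ of length comparable to $1/A_n$, where
\[
A_n = \sum_{j=1}^{n-1} \frac{\vert G_j(a)\vert}{\vert \xi_j(a)\vert}.
\]
By the Collet--Eckmann condition, the increments $\log(A_{n+1}/A_n)$ have a positive lower average. At each time $n$ we ask whether the image of the interval under $\xi_n$ reaches well past a preimage of $0$ of order at most $M$. If it does, we find a piece of $H_n$ near $a$, and the increment is at most $\log^+(q h_n(a))$. The remaining increments have a small average when $M$ is large, because the preimages of $0$ are dense. A deep return to the critical point causes a large increment, but it also makes $h_n(a)$ large. This is why we never have to follow the orbit after such a return.

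Several ingredients come from earlier work. The comparison of phase and parameter derivatives goes back to \cite{BC1,BC2}. Parameter intervals of length comparable to $1/A_n$ are due to Tsujii \cite{Tsu93}, and Lemma~\ref{distortion} is a version of his distortion estimate. Gao and Shen \cite{GS} use the same sum, and measure a return by the ratio of the newest term to the preceding sum, as we do. Removing a proportion of parameters governed by $\delta_n$ at suitable times is the strategy of \cite{Byl}. Finally, showing that a set is small by finding holes near each of its points at many scales is the idea behind mean porosity \cite{KR}, applied to Collet--Eckmann Julia sets in \cite{PR}. What we add is the bound on the increments of $\log A_n$ by maximal functions of holes with bounded overlap.

\section{Preliminary Lemmas}\label{prelim}

For the rest of the paper, $a$ and $N$ are as in Theorem~\ref{thmB}. All constants may depend on them. We set
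\[
x_n = \xi_n(a), \qquad D_n = \vert G_n(a)\vert, \qquad S = \sum_{j=1}^\infty \frac{1}{D_j}.
\]
There is $\gamma > 0$ such that $D_n \geq e^{\gamma n}$ for all large $n$. In particular $x_n \neq 0$ for every $n \geq 1$, and $S < \infty$.

\subsection{Transversality}
From $\xi_1' = 1$ and $\xi_{n+1}' = 1 - 2\xi_n\xi_n'$ we get by induction that
\begin{equation}\label{derivative}
\xi_n'(b) = G_n(b)\sum_{j=1}^n \frac{1}{G_j(b)} \qquad \text{whenever } G_n(b) \neq 0.
\end{equation}
Levin \cite{Lev} proved that if $Q(z) = z^2 + c$ and the series $\sum_{n \geq 0} 1/(Q^n)'(c)$ converges absolutely, then its sum is not zero; see also \cite{Tsu00}. With $z = -y$ and $c = -a$ this reads as follows.

\begin{Prop}[Transversality]\label{transversality}
The number $T = \sum_{j=1}^\infty 1/G_j(a)$ is nonzero.
\end{Prop}

\subsection{Preimages of the critical point}
An attracting or neutral cycle of a real quadratic map attracts the critical orbit \cite{Sin}, and this is incompatible with exponential growth of $D_n$. So all cycles of $f_a$ in $[-a,a]$ are repelling. By a theorem of Guckenheimer \cite{Guc} (see also \cite[Chapter~II]{MS}), such a quadratic map has no homterval: there is no nontrivial subinterval of $[-a,a]$ on which all iterates are monotone. Equivalently, we have

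\begin{Prop}[Dense Preimages]\label{dense}
The points of $[-a,a]$ that are mapped to $0$ by some iterate of $f_a$ are dense in $[-a,a]$.
\end{Prop}

For $M \geq 1$ define the finite set
\[
Z_M = \{ z \in [-a,a] : f_a^k(z) = 0 \text{ for some } 0 \leq k \leq M \},
\]
and let $d_n = \dist(x_n, Z_M)$. The critical orbit never returns to $0$, and $0 \in Z_M$, so
\begin{equation}\label{dn}
0 < d_n \leq \vert x_n\vert \leq 2.
\end{equation}

\begin{Lemma}[Small Average]\label{average}
For every $\epsilon > 0$ there is $M \geq 1$ such that
\[
\limsup_{n\to\infty} \frac{1}{n}\sum_{j=1}^n \frac{d_j}{\vert x_j\vert} \leq \epsilon.
\]
\end{Lemma}

\begin{proof}
Take an integer $p \geq 2/\epsilon$. Since $0$ is not periodic, there is $\eta > 0$ such that $(-\eta,\eta)$ is disjoint from its first $p$ images under $f_a$. The times $j$ with $\vert x_j\vert < \eta$ then have upper density at most $1/p$, and at these times $d_j/\vert x_j\vert \leq 1$. By Proposition~\ref{dense} we can choose $M$ so that every point of $[-a,a]$ is within $\eta/p$ of $Z_M$. Then $d_j/\vert x_j\vert \leq 1/p$ at all other times, and the upper limit is at most $2/p$.
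\end{proof}

\section{Distortion Lemma}

For $n \geq 2$ let
\[
A_n = \sum_{j=1}^{n-1}\frac{D_j}{\vert x_j\vert}, \qquad \omega_n = \left[a - \frac{1}{8SA_n},\ a + \frac{1}{8SA_n}\right].
\]
The last term of the sum equals $D_n/(2x_{n-1}^2)$, and therefore
\begin{equation}\label{An}
A_n \geq D_n/8.
\end{equation}
In particular the intervals $\omega_n$ shrink to $a$.

\begin{Lemma}[Distortion]\label{distortion}
There is $C \geq 1$ such that, for all large $n$ and all $b \in \omega_n$,
\begin{enumerate}[(i)]
\item $\vert \xi_j(b)\vert \geq \vert x_j\vert/2$ for $1 \leq j < n$,
\item $D_n/C \leq \vert \xi_n'(b)\vert \leq CD_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $n \geq 2$. We first show, by induction on $j$, that
\begin{equation}\label{comparable}
\frac{1}{2} \leq \frac{G_j(b)}{G_j(a)} \leq 2 \qquad (b \in \omega_n,\ 1 \leq j \leq n).
\end{equation}
The case $j = 1$ is trivial, as $G_1 = 1$. Suppose that the bounds hold for all $j \leq m$, where $m < n$. By (\ref{derivative}) we have $\vert \xi_j'\vert \leq 4SD_j$ on $\omega_n$ for these $j$. The numbers $e_j = \xi_j(b)/x_j - 1$ therefore satisfy
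\begin{equation}\label{errors}
\sum_{j=1}^m \vert e_j\vert \leq 4S\vert b-a\vert \sum_{j=1}^m \frac{D_j}{\vert x_j\vert} \leq 4S\vert b-a\vert A_n \leq \frac{1}{2}.
\end{equation}
The quotient $G_{m+1}(b)/G_{m+1}(a) = \prod_{j=1}^m (1+e_j)$ lies between $1 - \sum \vert e_j\vert$ and $\exp \sum\vert e_j\vert$, hence in $[1/2,2]$. This proves (\ref{comparable}). Statement (i) follows from (\ref{errors}) with $m = n-1$.

For (ii), let $J < n$ and $b \in \omega_n$. By (\ref{comparable}),
\[
\left\vert \sum_{j=1}^n \frac{1}{G_j(b)} - T \right\vert \leq \sum_{j=1}^J \left\vert \frac{1}{G_j(b)} - \frac{1}{G_j(a)} \right\vert + 3\sum_{j > J}\frac{1}{D_j}.
\]
Recall that $T \neq 0$, and fix $J$ so that the last term is at most $\vert T\vert/4$. Since $\omega_n$ shrinks to $a$, the first sum on the right is at most $\vert T\vert/4$ throughout $\omega_n$ once $n$ is large. Now (\ref{derivative}) and (\ref{comparable}) give $\vert T\vert D_n/4 \leq \vert \xi_n'(b)\vert \leq 4SD_n$.
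\end{proof}

\section{Hole Lemma}

Put $K = 16SC$. It is important that $K$ does not depend on $M$.

\begin{Lemma}[Hole Size]\label{hole}
Let $M \geq 1$. If $n$ is large enough and $Kd_nA_n \leq D_n$, then
\[
h_n(a) \geq \frac{1}{8 \cdot 5^M C^2 d_n}.
\]
\end{Lemma}

\begin{proof}
Let $z \in Z_M$, and let $k \leq M$ be the least integer $k \geq 0$ with $f_a^k(z) = 0$. Then $(f_a^k)'(z) \neq 0$, so the implicit function theorem gives a smooth function $z(b)$, defined near $a$, with $z(a) = z$ and $f_b^k(z(b)) = 0$. As $Z_M$ is finite, there are $L > 0$ and a neighbourhood $U \subset [1,2]$ of $a$ on which all these functions are defined and satisfy $\vert z'(b)\vert \leq L$. We take $n \geq N$ so large that Lemma~\ref{distortion} applies, $\omega_n \subset U$, and $D_n \geq \max(1,2CL)$.

Choose $z \in Z_M$ with $\vert x_n - z\vert = d_n$, and let $k$ and $z(b)$ be as above. The function $b \mapsto \xi_n(b) - z(b)$ has absolute value $d_n$ at $a$. By Lemma~\ref{distortion}(ii), its derivative has absolute value at least $D_n/(2C)$ on $\omega_n$. The hypothesis $Kd_nA_n \leq D_n$ says that the radius of $\omega_n$ is at least $2Cd_n/D_n$. So the function vanishes at some $b_0 \in \omega_n$, and we have
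\[
\xi_{n+k}(b_0) = 0, \qquad r := \vert b_0 - a\vert \leq \frac{2Cd_n}{D_n}.
\]

On $[1,2]$ we have $\vert \xi_{j+1}'\vert \leq 1 + 4\vert \xi_j'\vert$, so Lemma~\ref{distortion}(ii) gives $\vert \xi_{n+k}'\vert \leq 5^MCD_n$ on $\omega_n$. Let
\[
\rho = \frac{\delta_{n+M}}{2\cdot 5^MCD_n}.
\]
Every $b \in \omega_n$ with $\vert b - b_0\vert < \rho$ then satisfies
\[
\vert \xi_{n+k}(b)\vert < \delta_{n+M}/2 \leq \delta_{n+k}/2,
\]
and so $t(b) \leq n+M$. This inequality fails for $b = a$, which shows that $r \geq \rho$. On the other hand, Lemma~\ref{distortion}(i) shows that every $b \in \omega_n$ satisfies
\[
\vert \xi_j(b)\vert \geq \vert x_j\vert/2 \geq \delta_j/2 \qquad (N \leq j < n),
\]
and so $t(b) \geq n$. Thus the points between $b_0$ and $a$ at distance less than $\rho$ from $b_0$ form an interval of length $\rho$ in $H_n \cap [a-r,a+r]$. It follows that
\[
h_n(a) \geq \frac{\rho}{2r\delta_{n+M}} \geq \frac{1}{8\cdot 5^MC^2d_n}. \qedhere
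\]
\end{proof}

\section{Proof of Theorem B}

Let $M$ be given by Lemma~\ref{average} with $\epsilon = \gamma/(2K)$, and take an integer $q \geq 80\cdot 5^MC^2$. We claim that, for all large $j$,
\begin{equation}\label{increment}
\log\frac{A_{j+1}}{A_j} = \log\left(1 + \frac{D_j}{A_j\vert x_j\vert}\right) \leq K\frac{d_j}{\vert x_j\vert} + \log^+\bigl(qh_j(a)\bigr).
\end{equation}
If $Kd_jA_j > D_j$, this follows from $\log(1+u) \leq u$. If $Kd_jA_j \leq D_j$, then (\ref{An}), (\ref{dn}) and Lemma~\ref{hole} give
\[
1 + \frac{D_j}{A_j\vert x_j\vert} \leq 1 + \frac{8}{\vert x_j\vert} \leq \frac{10}{d_j} \leq qh_j(a),
\]
and the claim follows again.

Now sum (\ref{increment}) over all large $j$ up to $n$. The left-hand side telescopes, and $\log A_{n+1} \geq \gamma n - \log 8$ for large $n$ by (\ref{An}). Dividing by $n$ and using the choice of $M$, we obtain
\[
\liminf_{n\to\infty}\frac{1}{n}\sum_{j=N}^n \log^+\bigl(qh_j(a)\bigr) \geq \gamma - K\epsilon = \frac{\gamma}{2} > 0,
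\]
which is (\ref{mean}). \qed

\end{document}
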